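\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exem}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\s{\mathfrak{S}}
\def\Sym{\mathit{Sym}}
\def\NSym{\mathit{NSym}}
\def\NCSym{\mathit{NCSym}}
\def\MHar{\mathit{MHar}}
\def\NCHar{\mathit{NCHar}}
\def\I{{\mathcal I}}
\def\A{{\mathcal A}}
\def\h{\mathbf{h}}
\def\M{\mathbf{m}}
\def\lift{\tilde\chi}
\def\polys{\Q\langle X_n\rangle}

\title[Short Proofs for Noncommutative Invariants of $\s_n$]
{Short Proofs of the Embedding and Chevalley Theorems for Symmetric
Functions in Noncommuting Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
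Bergeron, Reutenauer, Rosas and Zabrocki \cite{BRRZ} embedded the Hopf
algebra $\NSym$ in the Hopf algebra $\NCSym$ of symmetric functions in
noncommuting variables. We prove their theorem from the definitions,
obtaining injectivity by comparing the coefficients of two words. The same
argument shows that the embedding becomes an algebra isomorphism when only
two variables are kept. We also give short proofs of their two
noncommutative versions of Chevalley's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The complete symmetric functions $h_1,h_2,\ldots$ are invariant under
permutations of the variables, and they are algebraically independent. Each
of these properties suggests a noncommutative analogue of the Hopf algebra
$\Sym$. The first leads to the algebra $\NCSym$ of invariants in noncommuting
variables (\cite{W}, \cite{RS}), and the second to the free algebra $\NSym$
on symbols $\h_1,\h_2,\ldots$ (see \cite{GKLLRT}).

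Bergeron, Reutenauer, Rosas and Zabrocki \cite{BRRZ} connected the two. They
showed that sending $\h_k$ to the symmetrization of $h_k$ defines an
injective Hopf morphism
\[
\I:\NSym\longrightarrow\NCSym .
\]
The difficult part is injectivity. Their proof extracts a
$2^{k-1}\times2^{k-1}$ minor of $\I$ in degree $k$ and evaluates it, by an
argument of Lascoux, in terms of permutations without global descents.

The shortest other route that we know uses the functions $h_A$ of Rosas and
Sagan, which are indexed by set partitions. By the product rule for these
functions, $\I$ sends distinct products of the $\h_k$ to nonzero multiples of
distinct $h_A$ (see \cite{ALW}, \cite{AW}). The work is then done by the
theorem that the $h_A$ form a basis, which is proved in \cite{RS} by M\"obius
inversion in the lattice of set partitions.

In section \ref{sec:hopf} we give a proof that needs no determinant, no
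lattice and no change of basis. Consider the two words
\[
x\,z^{k-2}x\qquad\hbox{and}\qquad y\,z^{k-2}x .
\]
No symmetric function can tell their proper prefixes apart, since these
differ by the exchange of $x$ and $y$. Yet the coefficient of the first word
in $\I(\h_k)$ is twice that of the second. These two facts exclude every
relation among the $\I(\h_k)$. The reduction to a relation sorted by first
factors is standard in the theory of free algebras (see \cite{Co}); the
contribution here is the pair of words. In section \ref{sec:two} we put
$z=x+y$ and find that two variables are already enough.

The other principal results of \cite{BRRZ} are two analogues of Chevalley's
theorem \cite{C}, and we prove these as well. The first, treated in section
\ref{sec:haus}, is the isomorphism of graded $\s_n$-modules
\[
\polys\simeq\MHar_n\otimes\Sym_n ,
\]
where $\MHar_n$ is the space of harmonics for the Hausdorff derivative. Like
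\cite{BRRZ}, we reduce it to the commutative theorem, but Taylor's formula
takes the place of the free Lie algebra, the Poincar\'e--Birkhoff--Witt
theorem and the shuffle ideal. Here we only assemble known ideas. The map
that we use is due to Drensky (see \cite{BRZ}), and Taylor expansions of this
kind appear in \cite{GH} and \cite{DH}.

The second, treated in section \ref{sec:twist}, is
\[
\polys\simeq\NCHar_n\otimes\NCSym_n ,
\]
where $\NCHar_n$ is the space of harmonics for the twisted derivative. The
proof in \cite{BRRZ} passes through Wolf's free generators and the theory of
suffix sets. Ours rests on the fact that contracting one invariant by another
gives an invariant. That idea is familiar from the theorem of Lane \cite{La}
and Kharchenko \cite{K} on the freeness of algebras of invariants. The closest
argument is that of Cushing, Pascoe and Tully-Doyle \cite{CPT}, who use the
same scalar product to construct free generators recursively. We do not need
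to construct any generators.

\section{Combinatorics of words}

Let $X=\{x_1,x_2,\ldots\}$ be a set of noncommuting variables, and let
$X_n=\{x_1,\ldots,x_n\}$. The {\sl type} of a word $w$ of length $|w|=k$ is
the set partition $A\vdash[k]$ in which two positions share a block when they
carry the same letter. We write $\ell(A)$ for the number of blocks of $A$ and
$\lambda(A)!$ for the product of the factorials of their sizes. The number of
distinct rearrangements of $w$ is then
\[
N(w)=k!/\lambda(A)!\,.
\]

\begin{exem}\label{ex:words}
If $x,y,z$ are distinct letters and $k\ge2$, then
\[
N(xz^{k-2}x)=\frac{k(k-1)}2,\qquad N(yz^{k-2}x)=k(k-1).
\]
\end{exem}

The coefficient of a word $w$ in a series $F$ over $\Q$ is denoted
$\langle F,w\rangle$, and this notation is extended linearly in $w$. If $F$
is homogeneous of degree $|u|$, then
\begin{equation}\label{eq:cut}
\langle FG,uv\rangle=\langle F,u\rangle\,\langle G,v\rangle .
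\end{equation}

Let $\chi$ be the map that allows the variables to commute. The {\sl lifting
map} $\lift$ of \cite{RS} is the linear map that sends a commutative monomial
$\chi(w)$ to the average of the $N(w)$ rearrangements of $w$. Both maps
commute with permutations of the variables, and $\chi\circ\lift$ is the
identity.

\section{The Hopf algebra embedding}\label{sec:hopf}

\subsection{The two Hopf algebras}
The algebra $\NCSym$ consists of the series of bounded degree in $X$ that are
invariant under all permutations of the variables. It has the basis
$\{\M_A\}$, where $\M_A$ is the sum of all words of type $A$.

To obtain the coproduct of $F\in\NCSym$, evaluate $F$ on the union of two
disjoint infinite alphabets $X$ and $Y$, let the letters of $X$ commute with
those of $Y$, and read $F'[X]F''[Y]$ as $F'\otimes F''$. Sorting the words of
type $A$ by the set $S$ of blocks that carry letters of $X$, we recover the
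formula of \cite{BRRZ},
\[
\Delta(\M_A)=\sum_{S}\M_{A_S}\otimes\M_{A_{S^c}} .
\]
Here $A_S$ consists of the blocks in $S$, with their elements renumbered
$1,2,\ldots$ in increasing order. The map $\Delta$ is multiplicative because
it is a substitution. It is coassociative because both of its iterates are
evaluation on three alphabets, and the constant term is a counit.

The algebra $\NSym=\Q\langle\h_1,\h_2,\ldots\rangle$ is graded by
$\deg\h_k=k$, and its coproduct is determined by
$\Delta(\h_k)=\sum_{i=0}^k\h_i\otimes\h_{k-i}$, with $\h_0=1$.

Both bialgebras are graded and connected, so they are Hopf algebras, and any
bialgebra morphism between them is a Hopf morphism \cite{Sw}.

\subsection{The inclusion of $\NSym$ in $\NCSym$}
Since $h_k$ is the sum of all commutative monomials of degree $k$, its lift is
\[
H_k:=\lift(h_k)=\sum_{|w|=k}\frac{w}{N(w)}
=\sum_{A\vdash[k]}\frac{\lambda(A)!}{k!}\,\M_A .
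\]

\begin{theorem}[\cite{BRRZ}]\label{th:main}
The algebra morphism $\I:\NSym\to\NCSym$ defined by $\I(\h_k)=H_k$ is an
injective Hopf morphism.
\end{theorem}

\begin{proof}
Let $u$ be a word of length $i$ in $X$ and $v$ a word of length $k-i$ in $Y$.
They can be interleaved in $\binom ki$ ways, and each resulting word has
$\binom kiN(u)N(v)$ rearrangements. The coefficient of $u\otimes v$ in
$\Delta(H_k)$ is therefore $1/(N(u)N(v))$. Thus
$\Delta(H_k)=\sum_iH_i\otimes H_{k-i}$, and $\I$ is a Hopf morphism.

Suppose that the kernel of $\I$ is not zero, and take a nonzero homogeneous
element of least degree in it. This degree is positive, so we may write the
element as $\h_1g_1+\cdots+\h_kg_k$ with $g_k\ne0$. Putting $G_j=\I(g_j)$, we
have
\begin{equation}\label{eq:rel}
H_1G_1+\cdots+H_kG_k=0 .
\end{equation}
By minimality $G_k\neq0$, so there is a word $w$ with
$\langle G_k,w\rangle\ne0$. Let $x,y,z$ stand for $x_1,x_2,x_3$. We must have
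$k\ge2$, because $\langle H_1G_1,xw\rangle=\langle G_1,w\rangle$.

Now compare the coefficients of $xz^{k-2}xw$ and $yz^{k-2}xw$ in
\eqref{eq:rel}. For $j<k$, the prefixes of length $j$ are $xz^{j-1}$ and
$yz^{j-1}$, which have the same coefficient in $H_j$, and the remaining
letters agree. By \eqref{eq:cut}, the two words have the same coefficient in
$H_jG_j$. When we subtract, only $H_kG_k$ is left, and Example
\ref{ex:words} gives
\[
0=\left(\frac2{k(k-1)}-\frac1{k(k-1)}\right)\langle G_k,w\rangle ,
\]
contrary to the choice of $w$.
\end{proof}

The coproduct of $\Sym$ is also evaluation on two alphabets, so
$\chi:\NCSym\to\Sym$ is a Hopf morphism. Since $\chi(H_k)=h_k$, we obtain the
commutative diagram of Hopf morphisms of \cite{BRRZ}:
\[
\begin{CD}
\NSym @>{\I}>> \NCSym\\
@V{\h_k\mapsto h_k}VV @VV{\chi}V\\
\Sym @= \Sym
\end{CD}
\]

\section{Remarks on the case of two variables}\label{sec:two}

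Let $\NCSym_n$ be the algebra of $\s_n$-invariants of $\polys$, and let
$\phi_n:\NCSym\to\NCSym_n$ set $x_{n+1},x_{n+2},\ldots$ equal to zero. The
polynomials $\M_A[X_n]=\phi_n(\M_A)$ with $\ell(A)\le n$ form a basis of
$\NCSym_n$.

An algebra isomorphism between $\NSym$ and $\NCSym_2$ is constructed in
\cite{BRRZ}, separately from $\I$, by matching ribbons with monomial
functions. The proof above shows that $\I$ itself provides another one. This
strengthens Theorem \ref{th:main} and is not used later.

\begin{prop}
The map $\phi_2\circ\I:\NSym\to\NCSym_2$ is an isomorphism of graded
algebras.
\end{prop}

\begin{proof}
Both algebras have dimension $2^{k-1}$ in degree $k\ge1$, so it is enough to
prove injectivity. Repeat the preceding argument with $\phi_2(H_j)$ in place
of $H_j$ and with $z=x+y$. Equation \eqref{eq:cut} still applies, by
linearity. The terms with $j<k$ still cancel, because the exchange of $x$ and
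$y$ fixes $z$. It remains to check that the constant multiplying
$\langle G_k,w\rangle$ is not zero. Sorting the words of $z^{k-2}$ by their
number $i$ of letters $y$, we find
\begin{align*}
\langle H_k,(x-y)z^{k-2}x\rangle
&=\sum_{i=0}^{k-2}\binom{k-2}i
  \left(\binom ki^{-1}-\binom k{i+1}^{-1}\right)\\
&=\sum_{i=0}^{k-2}\frac{(k-i)(k-i-1)-(i+1)(k-i-1)}{k(k-1)}\\
&=\frac{2\binom{k+1}3-\binom{k+1}3}{k(k-1)}=\frac{k+1}6 .\qedhere
\end{align*}
\end{proof}

\section{The harmonics for the Hausdorff derivative}\label{sec:haus}

The Hausdorff derivative $\partial_i$ is the derivation of $\polys$ with
$\partial_ix_j=\delta_{ij}$. We use the same symbol for the usual partial
derivative on $\Q[X_n]$. Let $\Sym_n$ be the algebra of symmetric polynomials
in $\Q[X_n]$, and let $\Sym_n^+$ and $\NCSym_n^+$ denote the invariants with
zero constant term.

\begin{defn}
The space $\MHar_n$ consists of the $P\in\polys$ such that
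$f(\partial_1,\ldots,\partial_n)P=0$ for all $f\in\NCSym_n^+$.
\end{defn}

The $\partial_i$ commute, since their commutators are derivations that kill
every letter. Hence $f(\partial)$ depends only on $\chi(f)$. The lifting map
shows that $\chi(\NCSym_n^+)=\Sym_n^+$, so $\MHar_n$ is the common kernel of
the operators $p(\partial)$ with $p\in\Sym_n^+$. The common kernel of these
operators on $\Q[X_n]$ is the space $\mathcal H_n$ of classical harmonics,
for which we quote the commutative theorem.

\begin{theorem}[Chevalley \cite{C}]\label{th:chev}
There is an isomorphism of graded $\s_n$-modules
$\mathcal H_n\otimes\Sym_n\simeq\Q[X_n]$.
\end{theorem}

Put $\A'=\bigcap_i\ker\partial_i\subseteq\polys$. This is a graded
$\s_n$-module, because $\sigma\partial_i=\partial_{\sigma(i)}\sigma$ for
$\sigma\in\s_n$.

\begin{lemma}[Drensky; see \cite{BRZ}]\label{lem:taylor}
The map $\Phi:\A'\otimes\Q[X_n]\to\polys$ given by
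$\Phi(c\otimes g)=c\,\lift(g)$ is an isomorphism of graded $\s_n$-modules,
and $\partial_i\circ\Phi=\Phi\circ(id\otimes\partial_i)$.
\end{lemma}

\begin{proof}
The map is graded and equivariant, since $\lift$ is. For a linear form $L$ we
have $\lift(L^k)=L^k$, and $\partial_iL^k=k(\partial_iL)L^{k-1}$ holds in
both algebras. Such powers span $\Q[X_n]$, so
$\partial_i\lift=\lift\partial_i$, and the Leibniz rule gives the last
assertion. In particular, in multi-index notation,
\begin{equation}\label{eq:taylor}
\partial^a\,\Phi(c\otimes x^b)=\delta_{ab}\,a!\,c
\qquad\hbox{whenever }|a|\ge|b|.
\end{equation}

Given a nonzero tensor $\sum_bc_b\otimes x^b$, choose $a$ with $c_a\ne0$ and
$|a|$ maximal. By \eqref{eq:taylor}, $\partial^a$ sends the image of this
tensor to $a!\,c_a\ne0$. Thus $\Phi$ is injective.

For surjectivity, we show by induction on $r$ that the image contains every
$P$ killed by all derivatives of order $r$. For $r=0$ this means $P=0$. If
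$P$ is killed by all derivatives of order $r+1$, then $c_a=\partial^aP/a!$
lies in $\A'$ for $|a|=r$. By \eqref{eq:taylor}, the polynomial
$P-\sum_{|a|=r}\Phi(c_a\otimes x^a)$ is killed by all derivatives of order
$r$, which completes the induction.
\end{proof}

\begin{theorem}[\cite{BRRZ}]
There is an isomorphism of graded $\s_n$-modules
\[
\MHar_n\otimes\Sym_n\simeq\polys .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:taylor}, $\Phi$ carries $id\otimes p(\partial)$ to
$p(\partial)$. Taking common kernels gives
$\MHar_n\simeq\A'\otimes\mathcal H_n$. Theorem \ref{th:chev} then yields
\[
\MHar_n\otimes\Sym_n\simeq\A'\otimes\mathcal H_n\otimes\Sym_n
\simeq\A'\otimes\Q[X_n]\simeq\polys .\qedhere
\]
\end{proof}

\section{The twisted harmonics and the coinvariants}\label{sec:twist}

For a word $u$, let $u^*$ be the operator on $\polys$ that sends $uw$ to $w$
and kills the words not beginning with $u$. Define $f^*$ for $f\in\polys$ by
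linearity. It is the adjoint of left multiplication by $f$ for the scalar
product $\langle\ ,\ \rangle$. The twisted derivatives are the operators
$d_i=x_i^*$.

\begin{defn}
The space $\NCHar_n$ consists of the $P\in\polys$ such that
$f(d_1,\ldots,d_n)P=0$ for all $f\in\NCSym_n^+$.
\end{defn}

Let $\tau$ be the reversal of words. Then $f(d_1,\ldots,d_n)=(\tau f)^*$, and
$\tau$ maps $\NCSym_n^+$ onto itself. So $\NCHar_n$ is the common kernel of
the $f^*$ with $f\in\NCSym_n^+$. Equivalently, it is the orthogonal
complement of the right ideal $J$ generated by $\NCSym_n^+$. This ideal is
graded and the scalar product is positive definite, whence
\begin{equation}\label{eq:split}
\polys=\NCHar_n\oplus J .
\end{equation}
Both summands are graded $\s_n$-modules, since $\s_n$ preserves $J$ and the
scalar product.

\begin{lemma}\label{lem:contract}
Let $f,g\in\NCSym_n$ be homogeneous with $\deg f\ge\deg g$, and let
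$P\in\NCHar_n$. Then $f^*(gP)=\langle f,g\rangle P$.
\end{lemma}

\begin{proof}
For words with $|u|\ge|v|$ we have $u^*(vP)=(v^*u)^*P$: both sides equal
$w^*P$ if $u=vw$, and both vanish if $v$ is not a prefix of $u$. Hence
$f^*(gP)=(g^*f)^*P$. The polynomial $g^*f$ is invariant, because
$\sigma(g^*f)=(\sigma g)^*(\sigma f)$. As $P$ is harmonic, only the constant
term of $g^*f$ contributes, and that term is $\langle f,g\rangle$.
\end{proof}

\begin{theorem}[cf.\ \cite{BRRZ}]\label{th:twist}
Multiplication is an isomorphism of graded $\s_n$-modules
\[
\NCSym_n\otimes\NCHar_n\longrightarrow\polys .
\]
\end{theorem}

\begin{proof}
Multiplication is graded and equivariant. By \eqref{eq:split}, a homogeneous
polynomial is the sum of a harmonic and of terms $fG$ with $f\in\NCSym_n^+$
and $G$ of smaller degree. Surjectivity follows by induction on the degree.

Suppose that $\sum_A\M_A[X_n]P_A=0$, where $A$ runs over a finite nonempty
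family of set partitions with at most $n$ blocks and the $P_A$ are nonzero
harmonics. Let $f=\M_B[X_n]$ have the largest degree among these $\M_A[X_n]$,
and apply $f^*$. Distinct $\M_A[X_n]$ have no word in common, so Lemma
\ref{lem:contract} gives $\langle f,f\rangle P_B=0$, a contradiction.
\end{proof}

The coinvariants are defined in \cite{BRRZ} as the quotient of $\polys$ by
the left ideal $\langle\NCSym_n^+\rangle$ generated by $\NCSym_n^+$.

\begin{corollary}[\cite{BRRZ}]
The graded $\s_n$-modules $\polys/\langle\NCSym_n^+\rangle$ and $\NCHar_n$
are isomorphic. Consequently
\[
\polys/\langle\NCSym_n^+\rangle\otimes\NCSym_n\simeq\polys ,
\]
and the coinvariants have Hilbert series $1/\bigl((1-nq)B_n(q)\bigr)$, where
$B_n(q)$ counts the set partitions with at most $n$ blocks by size.
\end{corollary}

\begin{proof}
Reversal is graded and equivariant, and it carries
$\langle\NCSym_n^+\rangle$ onto $J$. Now apply \eqref{eq:split} and Theorem
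\ref{th:twist}.
\end{proof}

\begin{remark}
In the preprint version of \cite{BRRZ}, the harmonics are multiplied by
invariants on the right. Since $d_i$ removes the first letter of a word, that
version needs a reversal. For example, when $n=2$ both $x_1-x_2$ and
$(x_1-x_2)(x_1+x_2)$ are harmonic, so multiplication on that side is not
injective. The isomorphisms of modules stated there are unaffected.
\end{remark}

\end{document}
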